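\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Osserman--Schiffer inequality in arbitrary dimension]{The Osserman--Schiffer inequality in arbitrary dimension and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 53C42, 31B15}
\keywords{Osserman--Schiffer inequality, minimal hypersurface, capacity, flux, catenoid}

\begin{document}

\begin{abstract}
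We extend the Osserman--Schiffer inequality from minimal annuli to immersed minimal hypersurfaces of arbitrary topology in $\R^{n+1}$, $n\ge3$. The length of a horizontal section is replaced by its capacity, which turns out to remain convex when the sections change topology. A companion inequality, valid for all $n\geq2$, shows that the hypersurface of revolution with the same sectional capacities is a subsolution of the minimal surface equation. Both inequalities have a nonnegative remainder, and equality characterizes the catenoid. We deduce that the marginally stable catenoid has the least sum of boundary capacity radii among connected minimal hypersurfaces spanning a slab, and that for $n\ge3$ the complete catenoid is the unique tallest minimal hypersurface with compact sections and given flux.
\end{abstract}

\maketitle

\section{Introduction}

Osserman and Schiffer \cite{OS} proved that the length $L$ of the conformal circles of a minimal annulus in $\R^3$ satisfies $L''\ge L$. Their inequality is a basic tool for comparing a minimal annulus with a catenoid. It gives sharp restrictions on the boundary curves, and it underlies the variational characterization of the catenoid by Bernstein and Breiner \cite{BB}; see also \cite{CD}. Lee and Yeon \cite{LY} recently established it in every codimension, with a remainder term. For horizontal sections it reads as follows.

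\begin{prop}[{\cite[Corollary 2.4]{BB}}]\label{prop:OS}
Let $\Sigma$ be an embedded minimal annulus spanning a horizontal slab in $\R^3$, with vertical flux $F$. The length $L(t)$ of its section at height $t$ satisfies
\[
L''\ge\Big(\frac{2\pi}{F}\Big)^2L .
\]
\end{prop}

The proofs of this inequality use a global conformal coordinate, so they are confined to annuli. The statement itself also fails for other topologies: as observed in \cite[Section 3]{BB}, the length is not convex across a critical value of the height. In this paper, we show that both obstacles disappear when a section is measured by its capacity. This yields sharp inequalities for minimal hypersurfaces of every dimension, with no assumption on topology, orientability, embeddedness or stability.

To state them, write $(x,t)$ for the points of $\R^n\times\R$, $n\ge2$, and put $\sigma=|\mathbb S^{n-1}|$. A \emph{minimal tube} is a minimal immersion
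\[
X:\Sigma^n\to\R^n\times(t_-,t_+)
\]
of a nonempty manifold without boundary on which the height $t:\Sigma\to(t_-,t_+)$ is proper. By the maximum principle, every component reaches every height. The \emph{section} $\Sigma_t$ is the compact set of all $x$ with $(x,t)\in X(\Sigma)$. Since the height is harmonic, the \emph{flux}
\[
F=\int_{\{t=s\}}|\nabla^\Sigma t|\,dS
\]
is the same for all regular values $s$.

The \emph{capacity radius} $\rho(K)$ of a compact set $K\subset\R^n$ is the radius of the ball with the same Newtonian capacity, or the same logarithmic capacity if $n=2$. Suppose that $\rho(K)>0$, and let $\Omega$ be the unbounded component of $\R^n\setminus K$. For $n=2$, let $g$ be the Green function of $\Omega$ with pole at infinity. For $n\ge3$, let $g=-\frac1{n-2}\log U$, where $U$ is the capacitary potential of $K$. In both cases $g=\log(|x|/\rho(K))+o(1)$ at infinity. We set
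\[
\cR(K)=\frac1{4\sigma\rho(K)^{n-2}}\int_\Omega e^{-2(n-1)g}\,\big|\mathring\nabla^2e^{2g}\big|^2\,dx\ \ge0,
\]
where $\mathring\nabla^2$ is the trace-free Hessian. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a minimal tube, and put $\rho(t)=\rho(\Sigma_t)$ and $\cR(t)=\cR(\Sigma_t)$. Then $\rho$ is positive and convex on $(t_-,t_+)$, and almost everywhere
\begin{equation}\label{eq:slope}
\rho''\ge(n-1)\frac{1+\rho'^2}{\rho}+\rho\,\cR .
\end{equation}
If $n\ge3$, then almost everywhere we also have
\begin{equation}\label{eq:flux}
\rho''\ge(n-1)\Big(\frac\sigma F\Big)^2\rho^{2n-3}+\rho\,\cR .
\end{equation}
\end{thm}

Setting $n=2$ in \eqref{eq:flux} and dropping the remainder gives the differential inequality of Proposition \ref{prop:OS}. In that dimension a topological hypothesis cannot be avoided (Remark \ref{rmk:two}). The theorem says that none is needed from dimension three on.

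Inequality \eqref{eq:slope} is a symmetrization principle: if each section is replaced by a centered ball of the same capacity, the result is a subsolution of the minimal surface equation. The analogous inequality for the largest distance of a section from a fixed vertical axis goes back to Vedenyapin and Miklyukov \cite{VM}. Tkachev \cite{Tk} has recently studied the same question of how far a tube can extend, using the support functions and area measures of the convex hulls of its sections. Capacity is a finer measure than the size of the convex hull. By Borell's inequality \cite{Bo}, the capacity radius is at most half the mean width, and it is far smaller for thin or scattered sets.

To describe the equality cases, let $c$ be the maximal solution of
\[
cc''=(n-1)(1+c'^2),\quad c(0)=1,\quad c'(0)=0 .
\]
It satisfies $1+c'^2=c^{2n-2}$ and is defined on an interval of length
\begin{equation}\label{eq:T}
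T_n=\frac1{n-1}\int_{\R}(1+s^2)^{-1+\frac1{2(n-1)}}\,ds,
\end{equation}
which is finite exactly when $n\ge3$. The \emph{vertical catenoids} are the hypersurfaces $|x-x_0|=\lambda c((t-t_0)/\lambda)$, $\lambda>0$. Such a catenoid has flux $\sigma\lambda^{n-1}$ and height $\lambda T_n$.

\begin{thm}\label{thm:equality}
Let $X$ be a connected minimal tube. Equality holds almost everywhere on some open interval in \eqref{eq:slope} with the remainder omitted, or for $n\ge3$ in \eqref{eq:flux} with the remainder omitted, if and only if $X$ is a covering of the part of a vertical catenoid in $\R^n\times(t_-,t_+)$. For $n\ge3$ this covering is one-to-one.
\end{thm}

The next theorem is a sharp obstruction to spanning two contours. The function $c(s)/s$, $s>0$, attains its minimum $\mu_n$ at the unique point $s_n$ where $sc'(s)=c(s)$. Following \cite{BB}, we call the part $|t-t_0|\le\lambda s_n$ of a vertical catenoid the \emph{marginally stable catenoid}.

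\begin{thm}\label{thm:boundary}
Let $X:\Sigma^n\to\R^{n+1}$, $n\ge2$, be a compact connected minimal immersion with $X(\partial\Sigma)=(\Gamma_-\times\{0\})\cup(\Gamma_+\times\{\ell\})$, where $\ell>0$ and $\Gamma_\pm\neq\emptyset$. Then there is a vertical catenoid whose radius at each height $t\in[0,\ell]$ is at most $\rho(\Sigma_t)$. In particular,
\[
\rho(\Gamma_-)+\rho(\Gamma_+)\ge\mu_n\ell,
\]
with equality if and only if $X$ covers a marginally stable catenoid.
\end{thm}

A closed plane curve of length $L$ has $\rho\le L/2\pi$. So for $n=2$ and connected $\Gamma_\pm$ we recover the sharp bound on the total boundary length in \cite[Section 4]{BB}. Here $\Gamma_\pm$ may have any number of components, in any dimension. Sharp obstructions of another kind in $\R^3$, involving the diameter, are due to Topping \cite{To} and Miura \cite{Mi}.

Combining the two inequalities of Theorem \ref{thm:main} eliminates the capacity altogether.

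\begin{thm}\label{thm:neck}
Every minimal tube of dimension $n\ge3$ satisfies
\[
F\ge\sigma\Big(\frac{t_+-t_-}{T_n}\Big)^{n-1},
\]
with equality if and only if $X$ is a one-to-one parametrization of a complete vertical catenoid. Hence every regular level set of the height has area at least that of the neck of the complete catenoid of height $t_+-t_-$.
\end{thm}

Our results are limited to codimension one. They also do not give the sharp lower bound for the volume, which would be the higher-dimensional form of \cite[Conjecture 1.2]{BB}. Remark \ref{rmk:volume} records the weaker bound that they do give.

The proof rests on a formula for $\rho''$ in which the shape of the sections enters only through nonnegative terms. Second variation formulas for capacity go back to Garabedian and Schiffer \cite{GS}. Our model is the work of Yamaguchi \cite{Ya} and Levenberg and Yamaguchi \cite{LeY} on Robin constants in pseudoconvex families; here the mean curvature takes the place of the Levi form. Lemma \ref{lem:static} is known from the monotonicity formulas of Colding \cite{Co} and Agostiniani and Mazzieri \cite{AM}, and we include its short proof. The functions used in Lemma \ref{lem:approx} are $n$-plurisubharmonic in the sense of Harvey and Lawson \cite{HL}.

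\section{Proof of Theorem \ref{thm:main}}

Put $m=n-2$. The operators $\nabla$, $\Delta$ and $\dv$ act on $x$ only, $D$ is the derivative in $(x,t)$, and a dot denotes $\partial_t$. The function
\[
G=\int_0^ge^{-ms}\,ds
\]
is harmonic in $\Omega$, and we extend it by zero to $\R^n$. Equivalently,
\begin{equation}\label{eq:g}
\Delta g=m|\nabla g|^2\quad\text{in }\Omega .
\end{equation}
By the Kelvin transform, near infinity we have
\begin{equation}\label{eq:expansion}
g=\log|x|-\log\rho+\psi\big(x/|x|^2\big),\qquad\psi\text{ smooth},\quad\psi(0)=0 .
\end{equation}

We use the following standard facts \cite{La}. The capacity radius increases with the set, and $g$ decreases. If every neighborhood of $K$ contains all but finitely many of the compact sets $K_j$, then $\limsup\rho(K_j)\le\rho(K)$. If moreover $K\subset K_j$, then $\rho(K_j)\to\rho(K)$, and when $\rho(K)>0$ the functions $g_j$ converge to $g$ locally smoothly in $\Omega$.

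Suppose first that $K$ is the closure of a smooth bounded open set. Let $\nn$ be the unit normal of $\partial\Omega$ pointing into $\Omega$, and put
\[
k=|\nabla g|,\qquad Q=\sigma\rho^m,\qquad d\nu=\frac kQ\,dS\quad\text{on }\partial\Omega .
\]
By the Hopf lemma $k>0$ on $\partial\Omega$. Since $\nabla G$ has flux $Q$ at infinity, $\nu$ is a probability measure. Define
\[
\cL f=\dv\big(e^{-2mg}\nabla f\big),\qquad\gamma=\int_0^ge^{ms}\,ds .
\]
We call $f\in C^\infty(\overline\Omega)$ \emph{tame} if it has a limit $f_\infty$ at infinity and $\nabla f=O(|x|^{-2})$. For tame $f$,
\begin{equation}\label{eq:green}
-\int_{\partial\Omega}f_\nn\,dS=\int_\Omega\cL f\,dx,\qquad
\int f\,d\nu-f_\infty=\frac1Q\int_\Omega\gamma\,\cL f\,dx,
\end{equation}
where the integrals over $\Omega$ are limits over large balls. The first identity is the divergence theorem. For the second, note that $e^{-2mg}\nabla\gamma=\nabla G$, so that
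\[
\gamma\cL f=\dv\big(\gamma e^{-2mg}\nabla f-f\nabla G\big).
\]
The flux of $\gamma e^{-2mg}\nabla f$ through $|x|=R$ is $O(R^{-1}\log R)$, and that of $f\nabla G$ tends to $Qf_\infty$.

\begin{lemma}\label{lem:static}
We have
\[
-\int k_\nn\,d\nu=\int k^2\,d\nu+\cR(K),\qquad\int k^2\,d\nu\ge\rho^{-2}.
\]
\end{lemma}

\begin{proof}
Put $z=e^{2g}$ and $P=zk^2$. Then $|\nabla z|^2=4zP$, and \eqref{eq:g} gives $\Delta z=2nP$. Bochner's formula for $z$ becomes
\[
2\Delta(zP)=|\mathring\nabla^2z|^2+4nP^2+2n\langle\nabla z,\nabla P\rangle .
\]
Expanding the left side gives $2z\Delta P-2m\langle\nabla z,\nabla P\rangle=|\mathring\nabla^2z|^2$, that is,
\[
\cL P=\tfrac12z^{1-n}|\mathring\nabla^2z|^2 .
\]
By \eqref{eq:expansion}, $P$ is tame with $P_\infty=\rho^{-2}$. On $\partial\Omega$ we have $P=k^2$ and $P_\nn=2kk_\nn+2k^3$. The two assertions are now the two identities in \eqref{eq:green}.
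\end{proof}

A \emph{solid tube} over an open interval $I$ is a relatively closed set $E\subset\R^n\times I$ which is the closure of a smooth open set, on which $t:E\to I$ is proper, and whose interior meets every level. Let $N$ be its outward unit normal and $H$ its mean curvature, with the sign that is positive for balls. Let $w$ be the length of the horizontal part of $N$. We apply the notation above to the sections $K=E_t$, and we call $t$ \emph{regular} if it is a regular value of the height on $\partial E$.

Near a regular value, the Kelvin transform turns the definition of $g$ into a Dirichlet problem on a smoothly varying bounded domain. Hence $\rho$ is smooth there, $g$ is smooth in $(x,t)$ up to the boundary, and $\psi$ depends smoothly on $t$. On $\partial\Omega_t$ we have $N=Dg/|Dg|$, so
\begin{equation}\label{eq:w}
k^2+\dot g^2=k^2/w^2 .
\end{equation}
The outward normal velocity $v$ of $\partial E_t$ satisfies $|v|\le1/w$, and $v=-\dot g/k$ on $\partial\Omega_t$.

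\begin{lemma}\label{lem:identity}
At a regular value $t$ we have
\begin{equation}\label{eq:first}
\frac{\rho'}\rho=-\int\dot g\,d\nu=\frac1Q\int_{\partial\Omega_t}vk^2\,dS
\end{equation}
and
\begin{equation}\label{eq:second}
\frac{\rho''}\rho=(n-1)\int\frac{k^2}{w^2}\,d\nu+(n-3)V+\cR+\cE-\int\frac{kH}{w^3}\,d\nu,
\end{equation}
where
\[
V=\int\dot g^2\,d\nu-\Big(\frac{\rho'}\rho\Big)^2\ge0,\qquad
\cE=\frac2Q\int_{\Omega_t}e^{-2mg}|\nabla\dot g|^2\,dx\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:expansion}, $\dot g$ and $\ddot g$ are tame, with limits $-(\log\rho)'$ and $-(\log\rho)''$. Differentiating \eqref{eq:g} once and twice in $t$ gives
\[
\cL\dot g=0,\qquad\cL(\dot g^2)=2e^{-2mg}|\nabla\dot g|^2,\qquad\cL(\ddot g-m\dot g^2)=0 .
\]
We apply \eqref{eq:green} to these three functions. The first gives \eqref{eq:first}, and therefore $V\ge0$. The other two give
\begin{equation}\label{eq:aux}
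-\int\frac{2\dot g\dot g_\nn}k\,d\nu=\cE,\qquad(\log\rho)''=-\int\ddot g\,d\nu+mV .
\end{equation}

The mean curvature of the level set $\{g=0\}$ in $\R^{n+1}$ is given by
\begin{align*}
|Dg|^3H&=|Dg|^2(\Delta g+\ddot g)-D^2g(Dg,Dg)\\
&=(k^2+\dot g^2)(mk^2+\ddot g)-k^2k_\nn-2k\dot g\dot g_\nn-\dot g^2\ddot g .
\end{align*}
The terms $\dot g^2\ddot g$ cancel. Dividing by $k^2$ and using \eqref{eq:w}, we find
\[
-\ddot g=m(k^2+\dot g^2)-k_\nn-\frac{2\dot g\dot g_\nn}k-\frac{kH}{w^3}\quad\text{on }\partial\Omega_t .
\]
Integration against $\nu$, together with \eqref{eq:aux} and Lemma \ref{lem:static}, yields
\[
(\log\rho)''=(m+1)\int k^2\,d\nu+m\int\dot g^2\,d\nu+mV+\cR+\cE-\int\frac{kH}{w^3}\,d\nu .
\]
Adding $(\rho'/\rho)^2=\int\dot g^2\,d\nu-V$ gives \eqref{eq:second}.
\end{proof}

Suppose that $H\le0$. By \eqref{eq:w}, the first two terms on the right of \eqref{eq:second} add up to
\[
(n-1)\Big(\int k^2\,d\nu+\frac{\rho'^2}{\rho^2}\Big)+2(n-2)V .
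\]
Lemma \ref{lem:static} therefore gives, at regular values,
\begin{align}
\frac{\rho''}\rho&\ge(n-1)\frac{1+\rho'^2}{\rho^2}+\cR+\cE&&(n\ge2),\label{eq:A}\\
\frac{\rho''}\rho&\ge(n-1)\int\frac{k^2}{w^2}\,d\nu+\cR+\cE&&(n\ge3).\label{eq:B}
\end{align}
The flux will enter through H\"older's inequality: for every continuous $\zeta:\R^n\to[0,1]$,
\begin{equation}\label{eq:holder}
Q^2\Big(\int\zeta\,d\nu\Big)^3\le\Big(\int_{\partial\Omega_t}\zeta w\,dS\Big)^2\int\frac{k^2}{w^2}\,d\nu .
\end{equation}

It remains to deal with critical levels and self-intersections. One observation serves for both. Let $S$ be a compact piece of a hypersurface with $H\le0$, and let $d$ be the distance to $S$ on the side into which $N$ points. Close to $S$, the Hessian $D^2d$ annihilates $Dd$, and its other eigenvalues are $\kappa_i/(1+\kappa_id)\le\kappa_i$, where the $\kappa_i$ are the principal curvatures. Thus there is a constant $\Lambda>0$ such that
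\[
\tr D^2d\le0,\qquad|D^2d(e,e)|\le\Lambda\big(1-\langle e,Dd\rangle^2\big)
\]
for all unit vectors $e\in\R^{n+1}$. Consequently, if $\chi'\le0$ and $\chi''\ge\Lambda|\chi'|$, the trace of $D^2(\chi\circ d)$ on the hyperplane $e^\perp$ satisfies
\begin{equation}\label{eq:trace}
\tr_{e^\perp}D^2(\chi\circ d)=\chi''\big(1-\langle e,Dd\rangle^2\big)+\chi'\big(\tr D^2d-D^2d(e,e)\big)\ge0 .
\end{equation}

\begin{lemma}\label{lem:C1}
Let $E$ be a solid tube over $I$ with $H\le0$, and suppose that the height is a Morse function on $\partial E$. Then $\rho$ is convex and of class $C^1$ on $I$.
\end{lemma}

\begin{proof}
The critical values are locally finite, and $\rho''>0$ between them by \eqref{eq:A}. So it suffices to show that $\rho$ is $C^1$ near a critical value $t_0$. Below, $t$ is a regular value close to $t_0$, and the constants do not depend on $t$.

The sections $E_t$ contain a fixed ball and lie in a fixed ball. Comparison with these balls bounds $\rho$ above and below, bounds $G(\cdot,t)$ on bounded sets, and controls it at infinity. Let $d$ be the distance to $E$ in $\R^{n+1}$, and fix a small $\delta>0$. By \eqref{eq:trace} with $e$ vertical, $1-e^{-\Lambda d}$ is superharmonic in $x$ on $\{0<d<\delta\}$. The maximum principle on $\Omega_t\cap\{d<\delta\}$ gives $G\le C(1-e^{-\Lambda d})$ there. Since $|\nabla d|=w$ on $\partial E$, we obtain
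\begin{equation}\label{eq:barrier}
G\le Cd\quad\text{on }\{d<\delta\},\qquad k\le Cw\quad\text{on }\partial\Omega_t .
\end{equation}

The function $|\nabla G|$ is subharmonic in $\Omega_t$ and vanishes at infinity. Hence the functions $G(\cdot,t)$ are uniformly Lipschitz. Any subsequential limit as $t\to t_0$ vanishes on $E_{t_0}$ by \eqref{eq:barrier}, is harmonic off $E_{t_0}$, and has the required behavior at infinity. It therefore equals $G(\cdot,t_0)$. The mean of $G$ over a large sphere determines $\rho$, so $\rho(t)\to\rho(t_0)$.

Extend $k$ by zero to $\partial E_t\setminus\partial\Omega_t$. Then $k$ is the exterior normal derivative of $G$ on all of $\partial E_t$, and \eqref{eq:first} reads $Q\rho'/\rho=\int_{\partial E_t}vk^2\,dS$. Away from the finitely many critical points at height $t_0$, boundary Schauder estimates show that the integrand converges uniformly as $t\to t_0$, to a limit that does not depend on the side. By \eqref{eq:barrier}, $|v|k^2\le C$ everywhere. In Morse coordinates the level sets are quadrics, so the part of $\partial E_t$ within distance $\varepsilon$ of the critical points has area $O(\varepsilon^{n-1})$, uniformly in $t$. Thus $\rho'$ has the same finite limit from both sides of $t_0$.
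\end{proof}

We now return to the minimal tube $X$. Fix an open interval $I$ with compact closure in $(t_-,t_+)$.

\begin{lemma}\label{lem:approx}
There are solid tubes $E^j$ over $I$ with the following properties.
\begin{itemize}
\item[(a)] $H\le0$, and the height is a Morse function on $\partial E^j$.
\item[(b)] The interior of $E^j$ contains $X(\Sigma)\cap(\R^n\times I)$, and $\sup_{E^j}\dist(\cdot,X(\Sigma))\to0$.
\item[(c)] If $X(\Sigma)$ is an embedded hypersurface $S$ near a point over $I$, then near that point and for large $j$ the boundary $\partial E^j$ consists of two graphs over $S$, one on each side, which converge to $S$ in $C^1$.
\end{itemize}
\end{lemma}

\begin{proof}
We work over an interval slightly larger than $\overline I$. For small $\delta$, the map $(y,\xi)\mapsto X(y)+\xi$ is a local diffeomorphism on the normal vectors with $|\xi|<\delta$. Since $X$ is minimal, we may also assume that \eqref{eq:trace} holds up to distance $\delta$ on both sides of every local sheet, with one constant $\Lambda$.

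Choose a smooth nonincreasing function $\eta\ge0$ on $(0,\infty)$ which vanishes on $[\delta/2,\infty)$ and is not integrable at $0$. Then $\chi(s)=\int_s^\infty e^{-\Lambda r}\eta(r)\,dr$ satisfies $\chi'\le0$ and $\chi''\ge\Lambda|\chi'|$, and both $\chi$ and $|\chi'|$ tend to infinity as $s\to0$. For $Y\notin X(\Sigma)$, define
\[
\Phi(Y)=\sum_{X(y)+\xi=Y,\ |\xi|<\delta}\chi(|\xi|).
\]
By compactness, the number of nonzero terms is bounded by some $M$. Locally, each term is $\chi$ of the distance to a sheet. Hence $\Phi$ is smooth, the trace of $D^2\Phi$ on every hyperplane is nonnegative, and
\[
\chi\big(\dist(Y,X(\Sigma))\big)\le\Phi(Y)\le M\chi\big(\dist(Y,X(\Sigma))\big).
\]

Let $b_j\to\infty$ be positive regular values of $\Phi$. The solid tubes $X(\Sigma)\cup\{\Phi\ge b_j\}$ satisfy (b). Their outward normal is $N=-D\Phi/|D\Phi|$, so
\[
H=-\frac{\tr_{N^\perp}D^2\Phi}{|D\Phi|}\le0 .
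\]
Near a point as in (c), $\Phi$ is a positive integer multiple of $\chi(\dist(\cdot,S))$ plus a smooth function. Since $|\chi'|\to\infty$, property (c) follows.

Finally, replace $\{\Phi=b_j\}$ by the nearby level set of $\Phi+\varepsilon|Y|^2$, which has $H<0$. Then apply a small generic shear $(x,t)\mapsto(x,t+\langle a,x\rangle)$, which keeps $H<0$ over $\overline I$ and makes the height a Morse function. If these perturbations are small enough for each $j$, then (b) and (c) persist.
\end{proof}

Quantities attached to $E^j$ will carry the index $j$.

\begin{lemma}\label{lem:flux}
Let $n\ge3$. For almost every $t\in I$,
\[
\liminf_{j\to\infty}\int\frac{k_j^2}{w_j^2}\,d\nu_j\ge\Big(\frac{\sigma\rho(t)^{n-2}}F\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the closed set of points near which $X(\Sigma)$ is not an embedded hypersurface. Minimal hypersurfaces are real analytic, so two sheets either coincide locally or meet in a set of $\mathcal H^n$-measure zero. Hence $\mathcal H^n(Z)=0$. Almost every $t$ is therefore regular for $X$ and for all $E^j$, and satisfies $\mathcal H^{n-1}(Z_t)=0$. Fix such a $t$.

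Let $\Omega$ and $G$ belong to $\Sigma_t$, and let $\nu=\Delta G/(\sigma\rho^m)$ be its equilibrium probability measure. Locally, $\Sigma_t$ is a finite union of smooth hypersurfaces, on each of which the bounded subharmonic function $G$ vanishes. The usual boundary barrier gives $G\le C\dist(\cdot,\Sigma_t)$. It follows that $\nu(B_r(x))\le Cr^{n-1}$ for $x\in\Sigma_t$, and so $\nu(Z_t)=0$. Given $\varepsilon>0$, choose a continuous $\zeta:\R^n\to[0,1]$ that vanishes near $Z_t$ and has $\int\zeta\,d\nu\ge1-\varepsilon$.

By (b), $\rho_j\to\rho$ and $G_j\to G$ in $L^1_{\rm loc}$. Hence $\int\zeta\,d\nu_j\to\int\zeta\,d\nu$. In view of \eqref{eq:holder}, it is enough to prove that
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\int_{\partial\Omega^j_t}\zeta w_j\,dS\le F .
\end{equation}

Near a point $x\in\Sigma_t\setminus Z_t$, property (c) shows that $\partial E^j_t$ consists of two graphs converging to $\Sigma_t$ in $C^1$, on which $w_j\to|\nabla^\Sigma t|$. Since $\Omega^j_t\subset\Omega$, a graph can meet $\partial\Omega^j_t$ only if its side of $\Sigma_t$ lies in $\Omega$. If both sides lie in $\Omega$, there is a loop in $\R^n$ that meets $\Sigma_t$ only at $x$, transversally. Its intersection number modulo $2$ with the closed immersed hypersurface $\{t\circ X=t\}$ is zero, so $(x,t)$ has at least two preimages under $X$. In every case, the number of contributing graphs is at most the number of preimages. A partition of unity now gives \eqref{eq:limsup}.
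\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:approx}(b), $\rho_j\to\rho$ pointwise on $I$. The functions $\rho_j$ are convex by Lemma \ref{lem:C1}. Hence $\rho$ is convex, the convergence is locally uniform, and $\rho_j'\to\rho'$ almost everywhere.

At regular values of $X$ we have $\rho>0$, and $g_j\to g$ locally smoothly in $\Omega_t$. By Fatou's lemma, $\liminf\cR_j(t)\ge\cR(t)$ there. For $0\le\varphi\in C_c^\infty(I)$, another application of Fatou's lemma gives
\[
\int\rho\varphi''\,dt=\lim_{j\to\infty}\int\rho_j''\varphi\,dt\ge\int\big(\liminf_{j\to\infty}\rho_j''\big)\varphi\,dt .
\]
Thus $\rho''\ge\liminf\rho_j''$ almost everywhere. Now \eqref{eq:A} gives \eqref{eq:slope}, while \eqref{eq:B} and Lemma \ref{lem:flux} give \eqref{eq:flux}.

Finally, if $\rho(t_0)=0$, then $\rho(t)\le C|t-t_0|$ near $t_0$ by convexity. Then \eqref{eq:slope} contradicts the local integrability of $\rho''$. So $\rho$ is positive, and since $I$ was arbitrary, the proof is complete.
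\end{proof}

\section{Equality cases and sharp bounds}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
On a vertical catenoid, $\rho(t)=\lambda c((t-t_0)/\lambda)$. The equations $cc''=(n-1)(1+c'^2)$ and $c''=(n-1)c^{2n-3}$ give the two equalities. For $n\ge3$ the catenoid is simply connected, so connected coverings are one-to-one and $F=\sigma\lambda^{n-1}$.

Conversely, suppose that one of the equalities holds almost everywhere on an interval. By Sard's theorem and properness, this interval contains a nondegenerate compact interval $J$ of regular values. By Theorem \ref{thm:main}, $\cR(t)=0$ for almost every $t\in J$. For such $t$, in the notation of Lemma \ref{lem:static}, $\nabla^2z=2P\,\mathrm{Id}$ on $\Omega_t$. Symmetry of the third derivatives shows that $P$ is constant, so $P=\rho^{-2}$. Together with $|\nabla z|^2=4zP$, this gives $z=|x-x_0|^2/\rho^2$ for some $x_0$. Since $z>1$ in $\Omega_t$ and $z=1$ on $\partial\Omega_t$, the boundary $\partial\Omega_t$ is a sphere of radius $\rho(t)$.

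Over $J$, the manifold $\Sigma$ is a finite disjoint union of products $M_i\times J$, with each $M_i$ closed and connected. If the sphere above lies in $\Sigma_t$, then a subset of positive measure of some $M_i\times\{t\}$ is mapped into it. By analyticity, all of $M_i\times\{t\}$ is mapped into it, and hence onto it. For each $i$, the set of $t\in J$ for which $M_i\times\{t\}$ covers a sphere of radius $\rho(t)$ is closed. These finitely many closed sets cover almost all of $J$, hence all of $J$, so one of them contains an open interval $J'$.

The corresponding balls have smoothly varying centers $x_0(t)$ and radii $\rho(t)$, $t\in J'$. They form a solid tube with $H=0$ and $\int_{\partial\Omega_t}w\,dS\le F$. Apply to it \eqref{eq:A}, or \eqref{eq:B} and \eqref{eq:holder} with $\zeta=1$. The assumed equality forces $\cE=0$. Since $g=\log(|x-x_0(t)|/\rho(t))$, this means that $\dot x_0=0$. Thus an open part of $\Sigma$ is mapped to a minimal hypersurface of revolution with regular horizontal sections, which is a vertical catenoid. By analyticity and connectedness, $X$ maps all of $\Sigma$ into that catenoid. It is a proper local diffeomorphism to the part of the catenoid in the slab, and hence a covering.
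\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By the strong maximum principle, the interior of $\Sigma$ is a minimal tube over $(0,\ell)$. The bounded convex function $\rho$ extends continuously to $[0,\ell]$, and upper semicontinuity of capacity gives
\[
\rho(0)\le\rho(\Gamma_-),\qquad\rho(\ell)\le\rho(\Gamma_+).
\]
Let $\lambda=\rho(t_0)$ be its minimum. To the right of $t_0$, the derivative $\rho'$ is positive and increasing. The increment of a monotone function is at least the integral of its derivative, so \eqref{eq:slope} gives
\[
\log\frac{1+\rho'(t)^2}{1+\rho'(s)^2}\ge2(n-1)\log\frac{\rho(t)}{\rho(s)}
\]
at points of differentiability $t_0<s<t<\ell$. The same holds to the left of $t_0$. Letting $s\to t_0$, we find that $\lambda>0$ and
\begin{equation}\label{eq:comparison}
1+\rho'^2\ge(\rho/\lambda)^{2n-2}
\end{equation}
almost everywhere. Separating variables and comparing with $1+c'^2=c^{2n-2}$ gives $\rho(t)\ge\lambda c((t-t_0)/\lambda)$ on $[0,\ell]$. This proves the first assertion.

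Since $c$ is even and strictly convex,
\[
\rho(\Gamma_-)+\rho(\Gamma_+)\ge\lambda c\Big(\frac{t_0}\lambda\Big)+\lambda c\Big(\frac{\ell-t_0}\lambda\Big)\ge2\lambda c\Big(\frac\ell{2\lambda}\Big)\ge\mu_n\ell .
\]
If equality holds throughout, then $t_0=\ell/2$, $\ell=2\lambda s_n$, and \eqref{eq:comparison} is an equality almost everywhere. Hence $\rho(t)=\lambda c((t-t_0)/\lambda)$, and Theorem \ref{thm:equality} shows that $X$ covers the marginally stable catenoid. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neck}]
Put $p=n-1$ and $\lambda=(F/\sigma)^{1/p}$. Drop the remainders in \eqref{eq:slope} and \eqref{eq:flux}, and take the geometric mean with weights $1-\frac1{2p}$ and $\frac1{2p}$. The powers of $\rho$ cancel, and we obtain
\[
\rho''\ge\frac p\lambda\,(1+\rho'^2)^{1-\frac1{2p}}
\]
almost everywhere. Since $\rho'$ is increasing, \eqref{eq:T} gives
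\[
t_+-t_-\le\frac\lambda p\int_{t_-}^{t_+}(1+\rho'^2)^{-1+\frac1{2p}}\rho''\,dt\le\lambda T_n .
\]
This is the asserted inequality. The statement about areas follows from $|\nabla^\Sigma t|\le1$.

Suppose that equality holds. Each component of $\Sigma$ satisfies the inequality, and fluxes add, so $\Sigma$ is connected. Equality must hold almost everywhere in both inequalities that were averaged. By Theorem \ref{thm:equality}, $X$ parametrizes part of a vertical catenoid of flux $F$. The height of that catenoid is $\lambda T_n=t_+-t_-$, so $X$ parametrizes all of it. Conversely, complete catenoids give equality.
\end{proof}

\begin{rmk}\label{rmk:two}
Inequality \eqref{eq:flux} is false for $n=2$. Over $|t|<1$, take two vertical catenoids with radii $\cosh(t-s)$ and $\cosh(t+s)$ whose axes are at distance $R$. Then $F=4\pi$. As $R\to\infty$, the equilibrium measure splits evenly between the two circles, and
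\[
R^{-1/2}\rho(t)\to y(t)=\big(\cosh(t-s)\cosh(t+s)\big)^{1/4}.
\]
In the limit, \eqref{eq:flux} would give $y''\ge y/4$. But $y''(0)/y(0)=1/(2\cosh^2s)$, which is less than $1/4$ for large $s$. This reflects the sign of the term $(n-3)V$ in \eqref{eq:second}.
\end{rmk}

\begin{rmk}\label{rmk:volume}
For $n\ge3$, a minimal tube of height $\ell$ has volume
\[
|\Sigma|\ge\int_\Sigma|\nabla^\Sigma t|^2=F\ell\ge\sigma T_n^{1-n}\ell^n .
\]
This is not sharp. However, by \eqref{eq:T}, the part of the catenoid $|x|=c(t)$ on which $c^{n-1}\le n$ has height $(1-O(1/n))T_n$, and its volume $\sigma\int c^{2n-2}\,dt$ is at most $\sigma n^2T_n$. So the bound determines the greatest height of a minimal tube of given volume up to a factor $1+O(n^{-1}\log n)$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AM} V. Agostiniani and L. Mazzieri, \emph{Monotonicity formulas in potential theory}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 6.
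\bibitem{BB} J. Bernstein and C. Breiner, \emph{A variational characterization of the catenoid}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 215--232; arXiv:1012.3941.
\bibitem{Bo} C. Borell, \emph{Capacitary inequalities of the Brunn--Minkowski type}, Math. Ann. \textbf{263} (1983), 179--184.
\bibitem{CD} J. Choe and B. Daniel, \emph{On the area of minimal surfaces in a slab}, Int. Math. Res. Not. (2016); arXiv:1503.02771.
\bibitem{Co} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. \textbf{209} (2012), 229--263.
\bibitem{GS} P. R. Garabedian and M. Schiffer, \emph{Convexity of domain functionals}, J. Analyse Math. \textbf{2} (1953), 281--368.
\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. \textbf{62} (2013), 149--169.
\bibitem{La} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.
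\bibitem{LY} J. Lee and E. Yeon, \emph{On the refined Osserman--Schiffer inequality in Euclidean space}, arXiv:2611.35458.
\bibitem{LeY} N. Levenberg and H. Yamaguchi, \emph{The metric induced by the Robin function}, Mem. Amer. Math. Soc. \textbf{92} (1991), no. 448.
\bibitem{Mi} T. Miura, \emph{Topping's diameter conjecture for immersed surfaces}, arXiv:2611.01589.
\bibitem{OS} R. Osserman and M. Schiffer, \emph{Doubly-connected minimal surfaces}, Arch. Rational Mech. Anal. \textbf{58} (1975), 285--307.
\bibitem{Tk} V. G. Tkachev, \emph{Support functions of sections of $p$-minimal tubes}, arXiv:2611.29625.
\bibitem{To} P. M. Topping, \emph{Sharp diameter estimates via integral geometry}, arXiv:2610.34367.
\bibitem{VM} A. D. Vedenyapin and V. M. Miklyukov, \emph{Extrinsic dimensions of tubular minimal hypersurfaces}, Mat. Sb. \textbf{131} (1986), 240--250.
\bibitem{Ya} H. Yamaguchi, \emph{Variations of pseudoconvex domains over $\mathbb C^n$}, Michigan Math. J. \textbf{36} (1989), 415--457.
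\end{thebibliography}

\end{document}
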